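\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\a}{\alpha}
\renewcommand{\d}{\delta}
\newcommand{\e}{\varepsilon}
\renewcommand{\l}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\cl}[1]{\lceil #1 \rceil}
\newcommand{\ind}[1]{\mathbf{1}_{\{ #1 \}}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Pv}{\mathbf{P}}
\newcommand{\Ev}{\mathbf{E}}

\begin{document}

\title[Short proofs of large deviations and slowdowns]{Short proofs of the large deviation principle and the slowdown asymptotics for one-dimensional excited random walks}
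\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Peterson's large deviation principle for the position of an excited random walk on $\Z$, under the original assumptions and with the original formula for the rate function. The proof uses the pigeonhole principle and subadditivity, and it is the same for all values of the expected total drift per site $\d$. We also give a self-contained proof of Peterson's theorem that slowdown probabilities are of order $n^{1-\d/2+o(1)}$ when $\d>2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large deviations of excited random walks on $\Z$. These are nearest neighbor walks whose bias at a site changes from one visit to the next. A \emph{cookie environment} is an array $\w=\{\w_i(j)\}_{i\in\Z,\,j\geq1}$ of numbers in $[0,1]$. Given $\w$, the walk $X_n$ starts at $0$, and on its $j$-th visit to $i$ it steps right with probability $\w_i(j)$ and left otherwise. The environment is random, with law $\Pv$ and expectation $\Ev$. We write $P$ and $E$ for the \emph{averaged} law and expectation, which include the randomness of both the environment and the walk. Our assumptions are those of \cite{Pet12}.

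\begin{asm}\label{Masm}
For some integer $M\geq1$, almost surely $\w_i(j)=1/2$ for all $i\in\Z$ and $j>M$.
\end{asm}

\begin{asm}\label{iidasm}
The sequences $\w_i(\cdot)$, $i\in\Z$, are i.i.d.\ under $\Pv$.
\end{asm}

\begin{asm}\label{easm}
Both $p:=\Ev\big[\prod_{j=1}^M\w_0(j)\big]$ and $\Ev\big[\prod_{j=1}^M(1-\w_0(j))\big]$ are positive.
\end{asm}

The model goes back to Benjamini and Wilson \cite{BW03}, and it reached the form above in the work of Zerner \cite{Zer05} and of Kosygina and Zerner \cite{KZ08}. Its typical behavior is governed by
\[
\d=\Ev\Big[\sum_{j=1}^M(2\w_0(j)-1)\Big].
\]
In particular, $X_n/n$ converges $P$-a.s.\ to a constant $v_0$, which is positive exactly when $\d>2$ \cite{Zer05,BS08,KZ08}.

\subsection{Main Results}
Let $T_m=\inf\{n\geq0: X_n=m\}$. We give new proofs of the two main theorems of Peterson \cite{Pet12}. The first is the large deviation principle. Its rate function $I_X$ is the one defined in \cite{Pet12}, which we recall in \eqref{IXdef}.

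\begin{thm}\label{LDP}
For every open set $G\subset[-1,1]$ and every closed set $F\subset[-1,1]$,
\begin{align*}
\liminf_{n\ra\infty}\frac1n\log P(X_n/n\in G)&\geq-\inf_{x\in G}I_X(x),\\
\limsup_{n\ra\infty}\frac1n\log P(X_n/n\in F)&\leq-\inf_{x\in F}I_X(x).
\end{align*}
\end{thm}

The second gives the probability that a ballistic walk falls behind its limiting speed.

\begin{thm}\label{slow}
Let $\d>2$. For all $x\in(0,v_0)$ and $t>1/v_0$,
\[
\lim_{n\ra\infty}\frac{\log P(X_n<xn)}{\log n}=\lim_{n\ra\infty}\frac{\log P(T_n>tn)}{\log n}=1-\frac\d2 .
\]
\end{thm}

The proofs use no earlier result on excited random walks, apart from the existence of the constant $v_0$ in the statement of Theorem \ref{slow}.

\subsection{Comparison with earlier work}
The proof of Theorem \ref{LDP} in \cite{Pet12} passes through three other large deviation principles. The first, for a branching process with a fixed endpoint, comes from the theory of Markov additive processes of Ney and Nummelin \cite{NN87}. The second frees the endpoint. This requires an analysis of the rate function, which is split according to the sign of $\d$ and uses recurrence criteria for branching processes with migration. The third is for the hitting times. A general theorem of Rassoul-Agha \cite{RA04} gives another route, but as explained in \cite{Pet12} it applies directly only to deterministic, uniformly elliptic environments.

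We need none of these results. Call a path from $0$ to $m$ a \emph{bridge} if it avoids $-1$. Bridge probabilities are supermultiplicative, so they have an exponential rate. A path of length at most $n$ leaves one of the first $\cl{\sqrt n}$ sites at most $\sqrt n$ times. Making that site reflecting turns the path into a bridge, at a cost of $e^{-O(\sqrt n)}$. Finally, a walk that arrives early can wait at an arbitrarily small exponential cost. These facts give the large deviation principle, and a geometric series identifies the rate function.

The closest precedent is the work of Matic and Sivakoff \cite{MS15} on a different model, an excited deterministic walk with bounded jumps. They use the same scheme of supermultiplicative bridge probabilities and a comparison up to a factor $C^{\sqrt n}$. Their comparison rewires cookies along a minimal path, whereas ours (Lemma \ref{cut}) is a pigeonhole argument. Erasing the left excursions from a site is a device of Zerner \cite[Lemma 8]{Zer05}; see also \cite[Section 3]{KZ13}. Computing a subadditive limit from a renewal generating function is classical for self-avoiding bridges \cite{MS93}, and Zamparo \cite{Zam21} does this for general renewal-reward processes.

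For Theorem \ref{slow} we keep Peterson's reduction to sums of i.i.d.\ random variables. The difficult input in \cite{Pet12} is the pair of exact tail asymptotics that Kosygina and Mountford \cite{KM11} obtained by diffusion approximation. Only the tail exponents are needed, and we derive them directly in Lemma \ref{tails}. The method is that of Lyapunov functions, due to Lamperti \cite{Lam63} and applied to excursion sums by Hryniv, Menshikov and Wade \cite{HMW13}.

We do not revisit the large deviation principle for $T_n/n$ or the finer properties of $I_X$ found in \cite{Pet12}. For sharper slowdown estimates based on \cite{KM11}, see \cite{Pet15}.

\subsection{Outline}
Section \ref{Vsec} introduces the branching process in terms of which $I_X$ is defined. Section \ref{Tsec} contains two estimates for hitting times, and Section \ref{Xsec} deduces Theorem \ref{LDP} from them. Theorem \ref{slow} is proved in Section \ref{Ssec}, which depends only on Section \ref{Vsec}.

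\section{The associated branching process}\label{Vsec}

The constructions in this section are standard \cite{BS08,KZ08}. Given $\w$, let $\xi_{i,j}$ be independent Bernoulli variables with means $\w_i(j)$, and let the walk step right on its $j$-th visit to $i$ exactly when $\xi_{i,j}=1$. We call $\xi_{i,j}$ the $j$-th \emph{coin} in the \emph{stack} at $i$. Under $P$ the stacks are i.i.d., and each coin with $j>M$ is fair and independent of all the others. By the definition of $p$,
\be\label{ones}
P(\xi_{0,1}=1)\geq p\quad\text{and}\quad P(\xi_{0,1}=\dots=\xi_{0,k}=1)\geq p2^{-k},\quad k\geq1.
\ee

Let $F^{(i)}_k$ be the number of zeros that precede the $k$-th one in the stack at $i$, with $F_0^{(i)}=0$. The \emph{branching process rooted at $m$} is given by
\[
V_0=0,\qquad V_i=F^{(m-i)}_{V_{i-1}+1},\quad i\geq1 .
\]
It is a Markov chain whose law does not depend on $m$. Put $S_j=V_1+\dots+V_j$.

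\begin{lem}\label{RK}
Let $V$ be rooted at $m\geq1$. The following hold almost surely.
\begin{enumerate}
\item[(i)] If $T_m<\infty$ and $0\leq i\leq m$, the walk makes exactly $V_i$ left steps from $m-i$ before time $T_m$. Hence $T_m\geq m+2S_m$.
\item[(ii)] If $j\geq m$ and $V_j=0$, then $T_m\leq m+2S_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $T_m<\infty$, and let $U_i$ count the left steps from $m-i$ before $T_m$. Then $U_0=0$ and $T_m=m+2\sum_iU_i$. For $i\geq1$ there are $U_{i-1}+\ind{i\leq m}$ right steps from $m-i$, and the last step from that site, if there is one, goes right. Thus
\[
U_i=F^{(m-i)}_{U_{i-1}+\ind{i\leq m}}.
\]
By induction, $U_i=V_i$ for $i\leq m$ and $U_i\leq V_i$ for all $i$. If $j\geq m$ and $V_j=0$, then also $U_i=0$ for all $i\geq j$. This proves (i), and it proves (ii) when $T_m<\infty$.

To see that $T_m<\infty$ in (ii), replace the stack at $m-j-1$ by ones. This does not change $V_1,\dots,V_j$. The new walk reaches $m$, because it is bounded below and every stack has infinitely many ones. By the previous paragraph it does so without visiting $m-j-1$, so it agrees with the original walk until then.
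\end{proof}

\subsection{Regeneration times and the rate function}
Let $\s_1<\s_2<\cdots$ be the times $i\geq1$ at which $V_i=0$, with $\s_k=\infty$ if there are fewer than $k$ of them. Let $W_k=S_{\s_k}$ and
\[
\phi(\l,\eta)=E\big[e^{\l W_1+\eta\s_1}\ind{\s_1<\infty}\big],\qquad \l,\eta\in\R .
\]
Peterson sets $\Lambda_V(\l)=-\sup\{\eta:\phi(\l,\eta)\leq1\}$ and $I_V(y)=\sup_\l(\l y-\Lambda_V(\l))$, and defines $I_X(x)=xI_V\big(\frac{1-x}{2x}\big)$ for $x>0$. Combining the two suprema, this reads
\be\label{IXdef}
I_X(x)=\sup\Big\{\l\frac{1-x}2+\eta x\ :\ \phi(\l,\eta)\leq1\Big\},\qquad 0<x\leq1 .
\ee
Further, $I_X(0)=0$, and $I_X(-x)$ is given by \eqref{IXdef} for the environment $\{1-\w_i(j)\}$. The walk in that environment has the averaged law of $-X$, and Assumptions \ref{Masm}--\ref{easm} hold for it as well.

The link between $\phi$ and bridges is as follows. For $m\geq1$ and $\ell\geq0$, Lemma \ref{RK} gives
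\[
u(m,\ell):=P(T_m=m+2\ell<T_{-1})=P(V_m=0,\,S_m=\ell)=\sum_{k=1}^mP(\s_k=m,\,W_k=\ell).
\]
By the strong Markov property, $E[e^{\l W_k+\eta\s_k}\ind{\s_k<\infty}]=\phi(\l,\eta)^k$. Therefore
\be\label{renewal}
u(m,\ell)e^{\l\ell+\eta m}\leq\sum_{k=1}^m\phi(\l,\eta)^k
\quad\text{and}\quad
\sum_{m,\ell}u(m,\ell)e^{\l\ell+\eta m}=\sum_{k=1}^\infty\phi(\l,\eta)^k .
\ee

\section{Estimates for hitting times}\label{Tsec}

For integers $0\leq m\leq n$, define the bridge probability
\[
b(m,n)=P(T_m\leq n,\ T_m<T_{-1}).
\]
Our first estimate says that little is lost by restricting to bridges.

\begin{lem}\label{cut}
Let $n\geq1$ and $k=\cl{\sqrt n}$. If $k\leq m\leq n$, then
\[
P(T_m\leq n)\leq k(2/p)^k\,b(m,n).
\]
\end{lem}

\begin{proof}
For $0\leq i<k$, let $Y^i$ be the walk that starts at $i$, always steps right from $i$, and follows the coins at the sites greater than $i$. Let $A_i$ be the event that $Y^i$ reaches $m$ in at most $n-i$ steps, at most $k$ of which start from $i$.

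Suppose that $T_m\leq n$. Since $n\leq k^2$, there is a site $i\in[0,k)$ from which $X$ makes at most $k$ steps before $T_m$. Delete from this path all steps along edges to the left of $i$. At least $i$ steps are deleted, and what remains is the path of $Y^i$ up to its first visit to $m$. Hence $\{T_m\leq n\}\subset\bigcup_{i<k}A_i$.

Let $B_i$ be the event that the first coin at each of $0,\dots,i-1$ and the first $k$ coins at $i$ are ones. It is independent of $A_i$, which depends only on the stacks to the right of $i$. By \eqref{ones}, $P(B_i)\geq p^{i+1}2^{-k}\geq(p/2)^k$. On $A_i\cap B_i$ the walk $X$ goes straight to $i$ and then follows $Y^i$ until it reaches $m$. Thus $(p/2)^kP(A_i)\leq b(m,n)$, and summing over $i$ finishes the proof.
\end{proof}

The second estimate says that waiting is cheap. As in \cite[Example 1.1]{Pet12}, the walk first clears an interval of its cookies.

\begin{lem}\label{wait}
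For every $\e>0$ there are an integer $L\geq1$ and a constant $c>0$ such that
\[
P(n<T_L<T_{-1})\geq ce^{-\e n}\quad\text{for all }n\geq0 .
\]
\end{lem}

\begin{proof}
Choose an even $L\geq2$ such that $\theta=\pi/(L+1)$ satisfies $\cos\theta\geq e^{-\e}$. Condition on the event that the first $M$ coins are ones at the even sites of $[0,L-1]$ and zeros at its odd sites, and that coin $M+1$ is a one at every site of $[0,L-2]$. This event has positive probability by Assumption \ref{easm}. On it, the walk crosses the edge $\{0,1\}$ exactly $2M+1$ times, steps to $2$, does the same on $\{2,3\}$, and so on. It ends at $L-1$, having used exactly the prescribed coins.

From then until it hits $-1$ or $L$, the walk is a simple symmetric random walk $Y$ started at $L-1$. The process $(\cos\theta)^{-n}\sin(\theta(Y_n+1))$, stopped when $Y$ hits $-1$ or $L$, is a martingale that starts at $\sin\theta$ and vanishes at those two sites. So $Y$ stays in $[0,L-1]$ for $n$ steps with probability at least $\sin\theta\,(\cos\theta)^n$. It then goes straight to $L$ with probability at least $2^{-L}$.
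\end{proof}

\section{Large deviations for the position}\label{Xsec}

Let $m\geq0$. Before time $T_m$ the walk uses only the stacks to the left of $m$. From time $T_m$ until its next visit to $m-1$ it uses only the other stacks, which are untouched. Since the stacks are i.i.d., it follows that
\begin{align}
b(m+m',n+n')&\geq b(m,n)\,b(m',n'),\label{super}\\
P(m\leq X_n<m+L)&\geq b(m,n)\,P(n<T_L<T_{-1}).\label{park}
\end{align}
Also, $b(m,n)$ is non-increasing in $m$ and is at least $p^n$. So for each $x\in[0,1]$ the sequence $-\log b(\cl{xn},n)$ is subadditive, and Fekete's lemma gives
\be\label{Jdef}
J(x):=\lim_{n\ra\infty}-\frac1n\log b(\cl{xn},n)=\inf_{n\geq1}-\frac1n\log b(\cl{xn},n).
\ee
The function $J$ is bounded and non-decreasing, and $J(0)=0$. Since
\[
b(\cl{(x+y)n},2n)\geq b(\cl{xn},n)\,b(\cl{yn},n),
\]
it is midpoint convex, and being bounded it is convex.

\begin{lem}\label{ident}
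$J=I_X$ on $[0,1]$.
\end{lem}

\begin{proof}
Both functions vanish at $0$, so let $x\in(0,1]$.

We first show that $J(x)\geq I_X(x)$. Suppose that $\phi(\l,\eta)\leq1$. By \eqref{renewal}, $u(m,\ell)\leq me^{-\l\ell-\eta m}$. If $\l$ were positive, summing over $\ell$ would give $P(n<T_L<T_{-1})=O(e^{-\l n/2})$ for every fixed $L$, contrary to Lemma \ref{wait}. So $\l\leq0$, and for $1\leq m\leq n$,
\[
b(m,n)=\sum_{\ell\leq(n-m)/2}u(m,\ell)\leq n^2e^{-\l(n-m)/2-\eta m}.
\]
Taking $m=\cl{xn}$ and $n\ra\infty$ gives $J(x)\geq\l\frac{1-x}2+\eta x$, as required.

For the reverse inequality, suppose first that $x<1$. Then $J$ has a supporting line at $x$, which we may write as $y\mapsto\l\frac{1-y}2+\eta y$. For $m\geq1$, $\ell\geq0$ and $n=m+2\ell$, the infimum in \eqref{Jdef} gives
\[
u(m,\ell)\leq b(m,n)\leq e^{-nJ(m/n)}\leq e^{-\l\ell-\eta m}.
\]
So for every $\e>0$ the series in \eqref{renewal} converge at $(\l-\e,\eta-\e)$. This forces $\phi(\l-\e,\eta-\e)<1$, and hence $I_X(x)\geq J(x)-\e$.

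Finally, $b(n,n)=P(\xi_{0,1}=1)^n$, so $e^{-J(1)}=P(V_1=0)$. Let $\eta<J(1)$. Since $1\leq\s_1\leq W_1+1$, dominated convergence gives $\phi(\l,\eta)\ra e^\eta P(V_1=0)<1$ as $\l\ra-\infty$. Thus $I_X(1)\geq\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LDP}]
Let $x\in(0,1]$. By Lemma \ref{cut} and \eqref{Jdef},
\[
P(X_n\geq xn)\leq P(T_{\cl{xn}}\leq n)\leq e^{-nJ(x)+O(\sqrt n)},
\]
and for $x=0$ this bound is trivial. If $F\cap[0,1]$ is nonempty, take $x$ to be its least element. Since $J(x)=I_X(x)$, we obtain the upper bound for $F\cap[0,1]$. The same argument for $-X$ handles $F\cap[-1,0]$.

Now let $x\in G\cap[0,1]$ and $\e>0$, and take $L$ and $c$ from Lemma \ref{wait}. For large $n$, \eqref{park} gives
\[
P(X_n/n\in G)\geq P\big(\cl{xn}\leq X_n<\cl{xn}+L\big)\geq ce^{-\e n}\,b(\cl{xn},n).
\]
As $\e$ is arbitrary, $\liminf_n\frac1n\log P(X_n/n\in G)\geq-J(x)=-I_X(x)$. The same argument for $-X$ handles $x\in G\cap[-1,0]$.
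\end{proof}

\begin{rem}
By Lemma \ref{ident}, $I_X$ is finite, non-negative and convex on $[-1,1]$. It is also continuous, since \eqref{IXdef} makes it lower semicontinuous at $\pm1$. The branching process was needed only to match $J$ with the formula \eqref{IXdef}.
\end{rem}

\section{Slowdowns}\label{Ssec}

In this section $\d>2$, and we abbreviate $\s=\s_1$ and $W=W_1$. The positive constants $c$ and $C$ may change from line to line. Write $P_v$ and $E_v$ when the chain $V$ starts at $v$, and let $Df(v)=E_v[f(V_1)]-f(v)$ be the drift of a function $f$.

We begin with the moments of $\Delta=V_1-V_0$. The number of zeros before the first one in a fair sequence is geometric, with mean $1$ and variance $2$. If $R$ of the first $M$ coins at $0$ are zeros, then $F^{(0)}_M$ is $R$ plus a sum of $R$ such geometric variables. So $F_M^{(0)}$ has all moments, and its mean is $2E[R]=M-\d$. Under $P_v$, the variable $V_1$ has the law of $F^{(0)}_{v+1}$. For $v<M$ this is at most $F^{(0)}_M$, and for $v\geq M$ it is $F^{(0)}_M$ plus $v+1-M$ independent geometric variables. Hence
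\be\label{moments}
\begin{gathered}
E_v[\Delta]=1-\d\quad\text{for }v\geq M,\qquad E_v[\Delta^2]=2v+O(1),\\
E_v[|\Delta|^r]\leq C_r(1+v)^{r/2}\quad\text{for }r>0 .
\end{gathered}
\ee
The last bound follows by expanding an even moment and applying Jensen's inequality.

For $\a\geq2$ and $z\geq-1$, the function $(1+z)^\a$ differs from its second order Taylor polynomial at $0$ by at most $C(|z|^3+|z|^{\a+1})$. Taking $z=\Delta/v$ and using \eqref{moments}, we get
\be\label{power}
E_v[V_1^\a]-v^\a=\a(\a-\d)v^{\a-1}+O(v^{\a-3/2})\quad\text{as }v\ra\infty .
\ee
The change of sign at $\a=\d$ determines the tail exponents of $\s$ and $W$.

\begin{lem}\label{tails}
If $0<\a<\d$, then $E[\s^\a]<\infty$ and $E[W^{\a/2}]<\infty$. If $\beta>\d$, then there is a $c>0$ such that $P(W>t)\geq ct^{-\beta/2}$ for all large $t$.
\end{lem}

\begin{proof}
For an integer $h\geq1$, let $\tau_h=\inf\{i\geq0:V_i\geq h\}$. We will use Dynkin's formula: if $f$ has polynomial growth and $\rho$ is a stopping time, then
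\be\label{dynkin}
E_v[f(V_{\rho\wedge n})]=f(v)+E_v\Big[\sum_{0\leq i<\rho\wedge n}Df(V_i)\Big].
\ee

\smallskip\noindent\textbf{Step 1: the moment bounds.}
Let $2<\a<\d$, and choose $K\geq M$ such that \eqref{power} is negative for $v\geq K$. By \eqref{ones}, the chain jumps to $0$ from any state below $K$ with probability at least $p2^{-K}$. So for any starting point, the expected number of times $i<\s$ with $V_i<K$ is at most $2^K/p$.

For $f(v)=v$ we have $Df(v)\leq-1+C\ind{v<K}$, and for $f(v)=v^\a$ we have $Df(v)\leq C\ind{v<K}$. Apply \eqref{dynkin} to these functions, with $\rho=\s$ and $\rho=\s\wedge\tau_h$ respectively, and let $n\ra\infty$. This gives
\[
E_v[\s]\leq v+C\quad\text{and}\quad P(\tau_h<\s)\leq Ch^{-\a}.
\]
For large $h$, the first bound implies that $P_v(\s>3h)\leq1/2$ for all $v<h$. By the Markov property, $P(\s\wedge\tau_h>3hk)\leq2^{-k}$. Take $k=\cl{\a\log_2h}$. Outside an event of probability at most $Ch^{-\a}$ we then have $\s<\tau_h$ and $\s\leq3hk$, and therefore $W\leq3h^2k$. Since $\a$ may be arbitrarily close to $\d$, the moment bounds follow.

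\smallskip\noindent\textbf{Step 2: reaching a high level.}
Let $\beta>\d$, and now choose $K$ such that $E_v[V_1^\beta]\geq v^\beta$ for $v\geq K$. Put $f(v)=(v^\beta-K^\beta)_+$. Then $Df(v)\geq0$ for $v\geq K$ by the choice of $K$, and for $v<K$ because $f(v)=0$. Moreover $Df(0)>0$, since $P(V_1>K)>0$ by Assumption \ref{easm}.

Apply \eqref{dynkin} with $\rho=\s\wedge\tau_h$. Since $\rho<\infty$ a.s.\ and $f(V_n)\leq h^\beta$ on $\{\rho>n\}$, we may let $n\ra\infty$ to get
\[
Df(0)\leq E[f(V_\rho)]\leq(2h)^\beta P(\tau_h<\s)+E[\s]\max_{v<h}E_v\big[V_1^\beta\ind{V_1>2h}\big].
\]
Here the last term bounds the contribution of $\{V_\rho>2h\}$, by summing over the time of the final jump. If $V_0<h$ and $V_1>2h$, then $\Delta>h$ and $V_1\leq2\Delta$. So by \eqref{moments} the maximum is at most
\[
2^\beta h^{-2\beta}\max_{v<h}E_v[|\Delta|^{3\beta}]\leq Ch^{-\beta/2}.
\]
It follows that $P(\tau_h<\s)\geq ch^{-\beta}$ for large $h$.

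\smallskip\noindent\textbf{Step 3: staying there.}
Start the chain at a large state $v$, and let $f(w)=(w-v)^2$ and $\rho=\inf\{i:|V_i-v|\geq v/2\}$. By \eqref{moments} there is a constant $C_1$ such that $Df(w)\leq C_1v$ whenever $|w-v|<v/2$. So \eqref{dynkin} gives $(v/2)^2P_v(\rho\leq n)\leq C_1vn$. For $n=\fl{v/(8C_1)}$ the event $\{\rho>n\}$ thus has probability at least $1/2$, and on it $W>nv/2\geq cv^2$. By the strong Markov property at $\tau_h$,
\[
P(W>ch^2)\geq\tfrac12P(\tau_h<\s)
\]
for large $h$. Together with Step 2, this completes the proof.
\end{proof}

We also need a standard truncation bound.

\begin{lem}\label{sums}
Let $\kappa>1$, and let $Z_1,Z_2,\dots$ be i.i.d.\ and non-negative, with mean $\mu$ and with $E[Z_1^r]<\infty$ for all $0<r<\kappa$. Then for every $\e>0$,
\[
P\big(|Z_1+\dots+Z_k-k\mu|>\e k\big)\leq k^{1-\kappa+o(1)}.
\]
\end{lem}

\begin{proof}
Fix $\gamma\in(0,1)$ and $r\in(0,\kappa)$. The probability that $Z_i>k^\gamma$ for some $i\leq k$ is at most $Ck^{1-\gamma r}$. The variables $Z_i\wedge k^\gamma$ are bounded by $k^\gamma$, their variance is at most $\mu k^\gamma$, and their mean tends to $\mu$. By Bernstein's inequality, for large $k$ their sum differs from $k\mu$ by more than $\e k$ with probability at most $2\exp(-ck^{1-\gamma})$. Now take $\gamma$ close to $1$ and $r$ close to $\kappa$.
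\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
By Lemma \ref{tails}, we may apply Lemma \ref{sums} to $\s_k$ with $\kappa=\d$ and to $W_k$ with $\kappa=\d/2$. Let $t_0=1+2E[W]/E[\s]$, and let $k=\fl{an}$ with $a>0$ to be chosen.

If $t>t_0$, choose $a>1/E[\s]$ with $1+2aE[W]<t$. By Lemma \ref{RK}(ii),
\be\label{Tupper}
P(T_n>tn)\leq P(\s_k<n)+P(n+2W_k>tn)\leq n^{1-\d/2+o(1)}.
\ee
On the other hand, for any $t$ and any $a<1/E[\s]$, Lemma \ref{RK}(i) gives
\be\label{Tlower}
P(T_n>tn)\geq P(n+2W_k>tn)-P(\s_k>n),
\ee
and $P(\s_k>n)\leq n^{1-\d+o(1)}$. If $t<t_0$ we can arrange that $1+2aE[W]>t$, and then the right side of \eqref{Tlower} tends to $1$. Thus $T_n/n\ra t_0$ in probability. Each $T_n$ is a.s.\ finite by Lemma \ref{RK}(ii), and $n/T_n=X_{T_n}/T_n\ra v_0$, so $t_0=1/v_0$.

Now let $t>1/v_0$. The event $\{n+2W_k>tn\}$ occurs if one of the $k$ increments of $W_k$ exceeds $tn$. By Lemma \ref{tails}, this has probability
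\[
1-(1-P(W>tn))^k\geq\tfrac12\min\{1,\,kP(W>tn)\}\geq n^{1-\d/2+o(1)}.
\]
With \eqref{Tupper} and \eqref{Tlower}, this proves the statement about $T_n$.

For the position, let $0<x<y<v_0$. The lower bound follows from
\[
P(X_n<xn)\geq P(T_{\cl{xn}}>n)\geq P\big(T_{\cl{xn}}>\cl{xn}/x\big).
\]
For the upper bound, put $m=\fl{yn}$. If $T_m\leq n$ and $X_n<xn$, then the walk has stepped left from every site of $[xn,m]$ before time $n$, and hence before $T_n$. By Lemma \ref{RK}(i), the chain rooted at $n$ is then positive at all times in $[n-m,n-xn]$. So at some time $i<n$ it begins an excursion from $0$ of length greater than $(y-x)n-2$. A union bound over $i$, together with \eqref{Tupper} and Lemma \ref{tails}, gives
\[
P(X_n<xn)\leq P(T_m>m/y)+nP\big(\s>(y-x)n-2\big)\leq n^{1-\d/2+o(1)}. \qedhere
\]
\end{proof}

\end{document}
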